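\documentstyle[pra,aps]{revtex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\draft
\title{Local detection of entanglement with $d+O(1)$ measurement settings in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho_\psi$ be the projection onto a pure state of Schmidt rank $d$ in $H^{[d]}\otimes H^{[d]}$. G\"uhne \textit{et al.} showed that an entanglement witness built from $\rho_\psi$ requires at least $d+1$ settings of local von Neumann measurements and at most $2d$. For the maximally entangled state, Pittenger and Rubin attained the lower bound when $d$ is prime. Later constructions cover other special dimensions, but the factor of two has remained in general. We remove it: for every $d$ and every $\psi$, at most $d+35$ settings suffice. The minimum is therefore determined up to an additive constant. The construction is explicit and uses neither mutually unbiased bases nor any arithmetic property of $d$.

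For the maximally entangled state we also show that $d+r+3$ settings suffice when $d=q+r$, where $q$ is a prime power and $r\le q/2$. Together the two results improve the earlier bounds for this state in every dimension for which neither $d$ nor $d+1$ is a prime power.
\end{abstract}

\section{Motivation and notation}

How many local measurements does it take to evaluate an entanglement witness? The question was raised by G\"uhne \textit{et al.} \cite{guhne1,guhne2}, and we work in their framework. Two parties share a density $\rho$ on $H^{[d]}\otimes H^{[d]}$, where $H^{[d]}$ has orthonormal basis $|1\rangle,\dots,|d\rangle$. A witness is a Hermitian matrix $W$ whose expectation is non-negative on all separable densities and negative on some entangled one. A \textit{setting} is a pair of orthonormal bases $\{|\alpha_j\rangle\}$ and $\{|\beta_l\rangle\}$ of $H^{[d]}$. Its statistics determine the expectation of every matrix
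\begin{equation}
\sum_{j,l}c_{jl}\,|\alpha_j\rangle\langle\alpha_j|\otimes|\beta_l\rangle\langle\beta_l|,\qquad c_{jl}\ \mbox{real}.
\label{setting}
\end{equation}
Let $m(W)$ be the least number of matrices of this form whose sum is $W$. No ancillas are used, and neither party's basis depends on the other's outcome. The number $m(W)$ is unchanged by local unitaries, by partial transposition, and by replacing $W$ with $cI+c'W$ for real $c$ and $c'\ne0$.

We consider witnesses obtained by these operations from a projection $\rho_\psi=|\psi\rangle\langle\psi|$. They include the fidelity witnesses for entanglement and for Schmidt number \cite{terhal,review}, and every density with a non-positive partial transpose is detected by one of them. The basic example comes from the maximally entangled state $\rho_0$, defined by $d^{-1/2}\sum_j|jj\rangle$. Its nearest separable density and the associated witness are \cite{pitrub}
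\[
\tau_0=\frac{I+d\rho_0}{d(d+1)},\qquad W_0=\frac{I-d\rho_0}{d+1}.
\]
Here $m(W_0)$ has a direct geometric meaning. Suppose $W_0$ has a non-zero component $A$ orthogonal to all the matrices measured by some collection of settings. Then $Tr(A)=0$, and for small $\epsilon>0$ the matrix $\tau_0-\epsilon A$ is a density which $W_0$ detects, yet it has the same statistics as the separable $\tau_0$. Thus $m(W_0)$ is the least number of settings that can certify the entanglement of every state detected by $W_0$.

In \cite{guhne2} it is shown that $m(\rho_\psi)\ge d+1$ when $\psi$ has Schmidt rank $d$, and a decomposition with $2d-1$ or $2d$ settings is given, according as $d$ is even or odd. Pittenger and Rubin \cite{pitrub} proved that $m(W_0)=d+1$ for prime $d$. More generally, a weighted complex projective 2-design made of $k$ orthonormal bases gives $m(W_0)\le k$ \cite{zhu}. Complete sets of mutually unbiased bases \cite{wootters} therefore give $d+1$ when $d$ is a prime power, and the designs of Roy and Scott \cite{roy} give $d+2$ when $d+1$ is a prime power. For arbitrary $d$, McConnell and Gross \cite{mcconnell} constructed designs with about $2d$ bases for odd $d$ and about $3d$ for even $d$. One can also take tensor products of decompositions when $d$ is composite.

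The count $d+1$ that is often quoted for measuring a fidelity depends on such special structure. Recent computer-assisted work excludes a complete set of mutually unbiased bases already for $d=6$ \cite{openai,wuttig}. Bavaresco \textit{et al.} \cite{bavaresco} obtain the fidelity with a general $\psi$ from $d+1$ bases when $d$ is prime, but their bases are not orthogonal unless $\psi$ is maximally entangled, and so are not settings in the present sense. Their two-basis method gives a lower bound on the fidelity instead of its value. To our knowledge, no bound better than $2d-O(1)$ was known for all $d$, even for $W_0$. Our main result is the following.

\begin{theorem}
For every $d\ge2$ and every unit vector $\psi$ in $H^{[d]}\otimes H^{[d]}$,
\[
m(\rho_\psi)\le 2\lceil d/2\rceil+34 .
\]
If $\psi$ has Schmidt rank $d$, and $W$ is $cI+c'\rho_\psi$ with $c'\neq0$ or its partial transpose, then
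\[
d+1\le m(W)\le d+35 .
\]
In particular this holds for $W_0$ in every dimension.
\end{theorem}

For general $\psi$ this improves on \cite{guhne2} for all $d\ge36$. For $W_0$ we have a second bound, which is sharper in small dimensions.

\begin{theorem}
If $d=q+r$, where $q$ is a prime power and $1\le r\le q/2$, then $m(W_0)\le d+r+3$.
\end{theorem}

Throughout we write $E_j=|j\rangle\langle j|$ and, for $j\ne l$,
\[
X_{jl}=|j\rangle\langle l|+|l\rangle\langle j|,\qquad
Y_{jl}=i\left(|l\rangle\langle j|-|j\rangle\langle l|\right),\qquad
C_{jl}=|jj\rangle\langle ll|+|ll\rangle\langle jj| .
\]
We abbreviate $A\otimes A$ by $A^{\otimes2}$ and $A\otimes B+B\otimes A$ by $A\circ B$. A \textit{commuting family} is a real vector space of mutually commuting Hermitian $d\times d$ matrices. An example is the space ${\cal D}$ of real diagonal matrices. If ${\cal A}$ and ${\cal B}$ are commuting families, each has a common eigenbasis, so every element of the real span ${\cal A}\otimes{\cal B}$ is measured by one setting.

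\section{Two qubits}

Two levels $j,l$ on each side form a pair of qubits. In its Schmidt basis, $\rho_\psi$ is a diagonal matrix plus a combination of the $C_{jl}$. The usual two qubit identity
\begin{equation}
C_{jl}=\frac12\left(X_{jl}^{\otimes2}-Y_{jl}^{\otimes2}\right)
\label{pauli}
\end{equation}
measures $C_{jl}$ with two settings, and disjoint pairs $\{j,l\}$ can share them. This is the method of \cite{guhne2}. It treats at most $d/2$ pairs with two settings, and hence needs about $2d$ settings in all. We replace eq.~(\ref{pauli}) by an identity that will let two settings treat $d-2$ pairs.

For a complex vector $w=(w_1,\dots,w_d)$ and $j\neq l$ define
\begin{equation}
\Lambda_{jl}(w)=\Lambda_{lj}(w)=|w_l|^2E_j+|w_j|^2E_l-w_j\bar w_l\,|j\rangle\langle l|-\bar w_jw_l\,|l\rangle\langle j| .
\label{lambda}
\end{equation}
If $u$ is a real vector and $|z|=1$, let $u^{j,z}$ be $u$ with its $j$-th entry multiplied by $(1+z)/2$. That entry is unchanged at $z=1$ and vanishes at $z=-1$. The proof below averages over roots of unity, a device familiar from multiqubit witnesses \cite{toolbox}.

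\begin{lemma}
Let $R$ be any Hermitian matrix and put $L(z)=R+\Lambda_{jl}(u^{j,z})$. Then
\begin{eqnarray}
u_j^2u_l^2\,C_{jl}&=&\left(R+\Lambda_{jl}(u)\right)^{\otimes2}+R^{\otimes2}-L(i)^{\otimes2}-L(-i)^{\otimes2}\nonumber\\
&&+\,u_l^2\,E_j\circ R+\frac12u_j^3u_l\,E_l\circ X_{jl}+u_l^4E_j^{\otimes2}-\frac12u_j^4E_l^{\otimes2}.
\label{four}
\end{eqnarray}
\end{lemma}

\textit{Proof}: Since $|1+z|^2=2+z+\bar z$, we have $L(z)=L_0+zN+\bar zN^\dagger$, where $L_0$ does not depend on $z$ and
\[
N=\frac14u_j^2E_l-\frac12u_ju_l\,|j\rangle\langle l| .
\]
Multiply $L(z)^{\otimes2}$ by $z^2$ and sum over the fourth roots of unity. Only the coefficients of $z^2$ and $\bar z^2$ in $L(z)^{\otimes2}$ survive, so
\begin{eqnarray*}
L(1)^{\otimes2}+L(-1)^{\otimes2}-L(i)^{\otimes2}-L(-i)^{\otimes2}
&=&4\left(N\otimes N+N^\dagger\otimes N^\dagger\right)\\
&=&u_j^2u_l^2\,C_{jl}-\frac12u_j^3u_l\,E_l\circ X_{jl}+\frac12u_j^4E_l^{\otimes2}.
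\end{eqnarray*}
Now substitute $L(1)=R+\Lambda_{jl}(u)$ and $L(-1)=R+u_l^2E_j$. $\Box$

The matrix $R$ is at our disposal. We shall choose it so that the matrices $L(z)$ for different $l$ commute, and so that the first two terms on the right of eq.~(\ref{four}) cancel between successive values of $j$.

\section{The $\MakeLowercase{d}\times\MakeLowercase{d}$ case}

We begin with a source of commuting families. Given a list $J=(j_1,\dots,j_k)$ of distinct indices and a complex vector $w$, let ${\cal F}(J;w)$ be the real span of the matrices
\[
L_p=\sum_{t<p}\Lambda_{j_tj_p}(w),\qquad 2\le p\le k .
\]
When every $w_j=1$ these are, up to sign and multiples of the identity, the Jucys--Murphy elements \cite{jucys,murphy} acting as sums of permutation matrices, and their eigenvectors form a Helmert basis \cite{lancaster}. We need the following weighted form of that classical fact.

\begin{lemma}
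${\cal F}(J;w)$ is a commuting family. If $J$ and $J'$ are disjoint, then ${\cal F}(J;w)+{\cal F}(J';w')$ is also a commuting family.
\end{lemma}

\textit{Proof}: Let $|w_{(p)}\rangle=\sum_{t\le p}w_{j_t}|j_t\rangle$. Comparing entries gives
\[
G_p:=\sum_{t<t'\le p}\Lambda_{j_tj_{t'}}(w)=\langle w_{(p)}|w_{(p)}\rangle\sum_{t\le p}E_{j_t}-|w_{(p)}\rangle\langle w_{(p)}| .
\]
So $G_p$ is a multiple of the projection onto the space of vectors that are supported on $\{j_1,\dots,j_p\}$ and orthogonal to $w$. These spaces increase with $p$. Hence the $G_p$ commute, and so do the differences $L_p=G_p-G_{p-1}$. Matrices belonging to disjoint lists have product zero. $\Box$

Now suppose $d=2n$ with $n\ge2$, and read indices modulo $2n$. After local unitaries the Schmidt decomposition can be written with alternating signs:
\begin{equation}
|\psi\rangle=\sum_{j=1}^{2n}(-1)^ju_j^2\,|jj\rangle,\qquad u_j\ge0 .
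\label{schmidt}
\end{equation}
Zero coefficients are allowed. Every pair of indices is either $\{j,j+s\}$ for a unique $j$ and $1\le s\le n-1$, or one of the $n$ opposite pairs $\{p,p+n\}$. Therefore
\begin{equation}
\rho_\psi=\sum_{j=1}^{2n}u_j^4E_j^{\otimes2}
+\sum_{j=1}^{2n}\sum_{s=1}^{n-1}(-1)^su_j^2u_{j+s}^2\,C_{j,j+s}
+(-1)^n\sum_{p=1}^{n}u_p^2u_{p+n}^2\,C_{p,p+n}.
\label{expand}
\end{equation}

Picture the indices on a circle, cut into the two arcs $J_j=(j,\dots,j+n-1)$ and $J_{j+n}$. Two settings will treat all the pairs that join the first index of an arc to the rest of that arc. We then rotate the cut by one step, and $n$ steps account for the whole double sum. As a partition of pairs, this is the standard decomposition of a complete graph into star forests \cite{akiyama}.

To carry this out, define
\begin{eqnarray*}
R_{j,s}&=&\sum_{t=1}^{s-1}\Lambda_{j+t,\,j+s}(u),\qquad 1\le s\le n,\\
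L_{j,s}(z)&=&R_{j,s}+\Lambda_{j,\,j+s}(u^{j,z}),\qquad 1\le s\le n-1,\\
\Omega_j(z)&=&\sum_{s=1}^{n-1}(-1)^sL_{j,s}(z)^{\otimes2}.
\end{eqnarray*}
The $L_{j,s}(z)$ are the generators of ${\cal F}(J_j;u^{j,z})$. Since $J_j$ and $J_{j+n}$ are disjoint, Lemma 2 shows that \textit{$\Omega_j(z)+\Omega_{j+n}(z)$ is measured by a single setting}. The terms left over will involve
\begin{equation}
K_l=\sum_{s=1}^{n-1}\Lambda_{l-s,\,l}(u),\qquad
V_j=\sum_{s=1}^{n-1}(-1)^su_{j+s}^2R_{j,s},\qquad
V_l'=\frac{u_l}{2}\sum_{s=1}^{n-1}(-1)^su_{l-s}^3X_{l-s,\,l}.
\label{KV}
\end{equation}

\begin{proposition}
There is a $\Delta$ in ${\cal D}\otimes{\cal D}$ such that
\begin{equation}
\rho_\psi=Q-\sum_{j=1}^{n}\ \sum_{z=\pm i}\left[\Omega_j(z)+\Omega_{j+n}(z)\right],
\label{main}
\end{equation}
where
\begin{equation}
Q=\Delta+(-1)^{n-1}\sum_{l=1}^{2n}K_l^{\otimes2}+\sum_{j=1}^{2n}E_j\circ\left(V_j+V_j'\right)
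+(-1)^n\sum_{p=1}^{n}u_p^2u_{p+n}^2\,C_{p,p+n}.
\label{Q}
\end{equation}
\end{proposition}

\textit{Proof}: Apply Lemma 1 to each term of the double sum in eq.~(\ref{expand}), taking $l=j+s$ and $R=R_{j,s}$. Observe that
\[
R_{j,s}+\Lambda_{j,\,j+s}(u)=R_{j-1,\,s+1}.
\]
For fixed $l$, the first two terms on the right of eq.~(\ref{four}) therefore contribute the telescoping sum
\[
\sum_{s=1}^{n-1}(-1)^s\left(R_{l-s-1,\,s+1}^{\otimes2}+R_{l-s,\,s}^{\otimes2}\right)
=(-1)^{n-1}R_{l-n,\,n}^{\otimes2}-R_{l-1,\,1}^{\otimes2}
=(-1)^{n-1}K_l^{\otimes2},
\]
because $R_{l-1,1}=0$ and $R_{l-n,n}=K_l$. The third and fourth terms contribute $-\sum_{j=1}^{2n}\left[\Omega_j(i)+\Omega_j(-i)\right]$. The fifth contributes $\sum_jE_j\circ V_j$ and the sixth $\sum_lE_l\circ V_l'$. The last two terms, together with the first sum in eq.~(\ref{expand}), make up $\Delta$. $\Box$

Apart from $Q$, eq.~(\ref{main}) uses $2n$ settings. The matrices in eq.~(\ref{KV}) need not commute, but they all lie in the sum of a bounded number of commuting families. This gives the next result, which is proved in the Appendix.

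\begin{proposition}
$Q$ is a sum of $34$ matrices, each lying in ${\cal A}\otimes{\cal B}$ for some commuting families ${\cal A}$ and ${\cal B}$. Whenever $u_j=0$, every member of these families commutes with $E_j$.
\end{proposition}

\textit{Proof of Theorem 1}: For $d=2$, eq.~(\ref{pauli}) gives three settings. For $d=2n\ge4$, Propositions 1 and 2 give $2n+34$.

For $d=2n-1$, apply the construction in dimension $2n$ with $u_{2n}=0$. By eq.~(\ref{lambda}) and Proposition 2, every family used then commutes with $E_{2n}$. Each one therefore restricts to a commuting family on the span of $|1\rangle,\dots,|2n-1\rangle$. Restricting eq.~(\ref{main}) in both factors gives a decomposition of $\rho_\psi$ into $2n+34$ settings on the original space.

For the lower bound we recall the rank argument of \cite{guhne2}. If every Schmidt coefficient $a_j$ is non-zero, then $\rho_\psi=\sum_{j,l}a_ja_l\,|j\rangle\langle l|\otimes|j\rangle\langle l|$ is a sum of $d^2$ terms with linearly independent factors. So in any decomposition the first party's projections must span all $d\times d$ matrices. The projections from $m$ bases span at most $1+m(d-1)$ dimensions, whence $m\ge d+1$. The statement about $W$ follows from the invariance properties of $m$. $\Box$

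\section{Dimensions close to a prime power}

The families of Lemma 2 also allow $r$ levels to be added to a system at a cost that depends only on $r$.

\begin{lemma}
For $1\le r<d$, the matrix $\sum_{j\le r<l}C_{jl}$ can be measured with $2r+2$ settings.
\end{lemma}

\textit{Proof}: Let $\zeta=\exp\left(i\pi/(r+1)\right)$. For $0\le k\le2r+1$ define vectors $w^k$ and $\tilde w^k$ by
\[
w^k_j=\zeta^{jk},\qquad \tilde w^k_j=\zeta^{(r+1-j)k}\qquad(j\le r),
\]
with all other entries equal to $1$. For $l>r$ put $L_l(w)=\sum_{j<l}\Lambda_{jl}(w)$. By Lemma 2, $\sum_{l>r}L_l(w^k)\otimes L_l(\tilde w^k)$ is measured by one setting for each $k$. For each of these vectors $w$,
\[
L_l(w)=A_l-\sum_{j\le r}\left(w_j|j\rangle\langle l|+\bar w_j|l\rangle\langle j|\right)
\]
with the same matrix $A_l$. Thus each factor of $L_l(w^k)\otimes L_l(\tilde w^k)$ is a combination of powers $\zeta^{ek}$ with $|e|\le r$.

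For $|e|\le2r$, the average of $(-1)^k\zeta^{ek}$ over $k$ is $1$ if $e=\pm(r+1)$ and $0$ otherwise. The exponents of the two factors add up to $r+1$ only when they are $j$ and $r+1-j$, which selects $|j\rangle\langle l|\otimes|j\rangle\langle l|$. The total $-(r+1)$ selects the adjoint. Hence
\[
\frac{1}{2r+2}\sum_{k=0}^{2r+1}(-1)^k\sum_{l>r}L_l(w^k)\otimes L_l(\tilde w^k)=\sum_{j\le r<l}C_{jl}.\qquad\Box
\]

\textit{Proof of Theorem 2}: It suffices to decompose $d\rho_0=\sum_jE_j^{\otimes2}+\sum_{j<l}C_{jl}$. The span of $|r+1\rangle,\dots,|d\rangle$ has dimension $q$, so it has $q+1$ mutually unbiased bases, one of which may be taken to be the standard basis \cite{wootters}. Their projections $P_{ka}$ satisfy the 2-design identity \cite{roy,zhu}
\[
\sum_{k=0}^{q}\sum_{a=1}^{q}P_{ka}\otimes\overline{P_{ka}}=\sum_{j,l>r}\left(E_j\otimes E_l+|jj\rangle\langle ll|\right).
\]
Up to an element of ${\cal D}\otimes{\cal D}$, the sum $\sum_{r<j<l}C_{jl}$ is thus measured by $q$ settings whose families are supported on the last $q$ levels.

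Sort the pairs $j<l\le r$ by the residue of $j+l$ modulo $r$. The pairs in each class are disjoint. By eq.~(\ref{pauli}), $\sum_{j<l\le r}C_{jl}$ is measured by at most $2r\le q$ settings whose families are supported on the first $r$ levels. Because the supports are disjoint, these can be merged with the previous $q$ settings.

Lemma 3 treats the remaining pairs, and one more setting measures all the diagonal terms. The total is $q+(2r+2)+1=d+r+3$. $\Box$

The first dimensions for which neither $d$ nor $d+1$ is a prime power are $14$, $20$ and $21$. There Theorem 2 gives $18$, $24$ and $26$ settings. The best earlier values we know are $21$, $30$ and $32$. The first comes from a computer search by Scott reported in \cite{mcconnell}, and the other two from tensor products.

In every other such dimension, each of the earlier bounds described in Section I is at least $d+2\sqrt d+1$. Theorem 1 is smaller than this for $d>289$. For $14\le d\le289$, let $q$ be the largest prime below $d$. Then $r\le5$ if $d<90$ and $r\le13$ otherwise, so $r\le q/2$ and $d+r+3<d+2\sqrt d+1$.

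\section{Summary}

We have shown that a witness built from a pure state of Schmidt rank $d$ on $H^{[d]}\otimes H^{[d]}$ needs between $d+1$ and $d+35$ local settings. The lower bound of \cite{guhne2}, attained in \cite{pitrub} for the maximally entangled state in prime dimensions, is therefore correct up to an additive constant for all dimensions and all non-zero Schmidt coefficients.

We have not optimized the constant, and the exact minimum remains open in general. For example, $m(W_0)$ is either $7$ or $8$ when $d=6$. Our decompositions have coefficients of both signs, as eq.~(\ref{setting}) permits. Unlike the one in \cite{pitrub}, they do not display $\tau_0$ as a convex combination of product projections, and they do not yield 2-designs. Finally, we have counted settings only, and make no claim that these decompositions minimize the number of copies needed for a given statistical accuracy.

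\section{Appendix}

We prove Proposition 2. Put $v_j=(-1)^ju_j^3$. This is well defined modulo $2n$, and $v_j=0$ exactly when $u_j=0$. For $1\le p\le n$ write $p'=p+n$. The indices form two halves, $\{1,\dots,n\}$ and $\{1',\dots,n'\}$, and we say that both $p$ and $p'$ have \textit{position} $p$.

For $w=u$ or $w=v$, Lemma 2 provides four commuting families:
\begin{eqnarray*}
{\cal F}_1(w)&=&{\cal F}\left((1,\dots,n);w\right)+{\cal F}\left((1',\dots,n');w\right),\\
{\cal F}_2(w)&=&{\cal F}\left((n,\dots,1);w\right)+{\cal F}\left((n',\dots,1');w\right),\\
{\cal F}_3(w)&=&{\cal F}\left((1,1',2,2',\dots,n,n');w\right),\\
{\cal F}_4(w)&=&{\cal F}\left((n',n,\dots,2',2,1',1);w\right).
\end{eqnarray*}
Let ${\cal X}$ be the real span of the $n$ matrices $u_pu_{p'}X_{pp'}$, and ${\cal Y}$ that of the $u_pu_{p'}Y_{pp'}$. Each is a commuting family, since the pairs $\{p,p'\}$ are disjoint. If $u_j=0$, all these families, and ${\cal D}$, commute with $E_j$. Define
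\[
{\cal U}={\cal D}+{\cal X}+{\cal F}_1(u)+{\cal F}_2(u)+{\cal F}_4(u),\qquad
{\cal V}={\cal U}+\sum_{k=1}^{4}{\cal F}_k(v),
\]
and
\[
K_l(w)=\sum_{s=1}^{n-1}\Lambda_{l-s,\,l}(w),\qquad
\tilde K_l(w)=\sum_{s=1}^{n-1}\Lambda_{l,\,l+s}(w),
\]
so that $K_l=K_l(u)$.

\begin{lemma}
For every $l$, $K_l(u)$ lies in ${\cal U}$, and $K_l(v)$ and $\tilde K_l(v)$ lie in ${\cal V}$.
\end{lemma}

\textit{Proof}: Fix $w$ and an index $l$ of position $p$. Let $a^<$ and $a^>$ be the sums of $\Lambda_{jl}(w)$ over the $j$ in the same half as $l$ whose positions are, respectively, smaller and larger than $p$. Define $b^<$ and $b^>$ in the same way using the other half. Reading off the $n-1$ indices before and after $l$ on the circle gives
\[
K_l(w)=a^<+b^>,\qquad \tilde K_l(w)=a^>+b^< .
\]
By definition $a^<\in{\cal F}_1(w)$ and $a^>\in{\cal F}_2(w)$. The generator of ${\cal F}_3(w)$ belonging to $l$ is $a^<+b^<$, with the extra term $\Lambda_{pp'}(w)$ if $l=p'$. The generator of ${\cal F}_4(w)$ belonging to $l$ is $a^>+b^>$, with the extra term $\Lambda_{pp'}(w)$ if $l=p$. (For the first index of a list the generator is zero.) Since $\Lambda_{pp'}(w)\in{\cal D}+{\cal X}$, we obtain
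\begin{eqnarray*}
K_l(w)&=&a^<+(a^>+b^>)-a^>\ \in\ {\cal D}+{\cal X}+{\cal F}_1(w)+{\cal F}_2(w)+{\cal F}_4(w),\\
\tilde K_l(w)&=&a^>+(a^<+b^<)-a^<\ \in\ {\cal D}+{\cal X}+{\cal F}_1(w)+{\cal F}_2(w)+{\cal F}_3(w).\qquad\Box
\end{eqnarray*}

\begin{lemma}
For every $j$, $V_j$ and $V_j'$ lie in ${\cal V}$.
\end{lemma}

\textit{Proof}: Write $A\equiv B$ when $A-B\in{\cal D}$. For real $w$ we have $\Lambda_{jl}(w)\equiv-w_jw_lX_{jl}$. Lemma 4 therefore shows that ${\cal V}$ contains the three matrices
\begin{equation}
v_l\sum_{s=1}^{n-1}u_{l-s}X_{l-s,\,l},\qquad
u_l\sum_{s=1}^{n-1}v_{l-s}X_{l-s,\,l},\qquad
u_l\sum_{s=1}^{n-1}v_{l+s}X_{l,\,l+s}.
\label{three}
\end{equation}
Indeed, all three vanish if $u_l=0$. Otherwise they agree modulo ${\cal D}$ with multiples of $K_l(u)$, $K_l(v)$ and $\tilde K_l(v)$, respectively. By eq.~(\ref{KV}), $V_l'$ is $(-1)^l/2$ times the second of them, so $V_l'\in{\cal V}$.

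Next, eq.~(\ref{KV}) gives $V_j\equiv-(-1)^jB_j$, where
\[
B_j=\sum_{1\le t<s\le n-1}u_{j+t}\,v_{j+s}\,X_{j+t,\,j+s}.
\]
Consider the same sum taken over $0\le t<s\le n-1$. Removing the terms with $t=0$ leaves $B_j$, and removing those with $s=n-1$ leaves $B_{j-1}$. Thus, with $l=j+n-1$,
\[
B_j-B_{j-1}=v_l\sum_{s=1}^{n-1}u_{l-s}X_{l-s,\,l}-u_j\sum_{s=1}^{n-1}v_{j+s}X_{j,\,j+s},
\]
which lies in ${\cal V}$ by eq.~(\ref{three}). Finally, $R_{0,s}=\sum_{t=1}^{s-1}\Lambda_{ts}(u)$ lies in ${\cal F}_1(u)$, so $V_0$ and $B_0$ lie in ${\cal V}$. By induction every $B_j$, and hence every $V_j$, lies in ${\cal V}$. $\Box$

\textit{Proof of Proposition 2}: We take the terms of eq.~(\ref{Q}) in turn. The matrix $\Delta$ lies in ${\cal U}\otimes{\cal U}$, and by Lemma 4 so does each $K_l^{\otimes2}$. By Lemma 5 the terms $E_j\circ(V_j+V_j')$ lie in ${\cal D}\otimes{\cal V}+{\cal V}\otimes{\cal D}$. By eq.~(\ref{pauli}) the last sum lies in ${\cal X}\otimes{\cal X}+{\cal Y}\otimes{\cal Y}$. Since ${\cal U}$ contains ${\cal D}$ and ${\cal X}$,
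\[
Q\ \in\ {\cal U}\otimes{\cal U}+{\cal Y}\otimes{\cal Y}+\sum_{k=1}^{4}\left({\cal D}\otimes{\cal F}_k(v)+{\cal F}_k(v)\otimes{\cal D}\right).
\]
The space ${\cal U}$ is a sum of five commuting families, so the right side is a sum of $25+1+8=34$ spaces of the form ${\cal A}\otimes{\cal B}$. $\Box$

\end{document}
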